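\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{note}[teo]{Remark}
\newtheorem{exem}[teo]{Example}

\newcommand{\hK}{h_{\mathrm{Kr}}}
\newcommand{\hP}{h_{\mathrm{Pa}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\varepsilon}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\LARGE Infinite DLR Measures and Parry's Entropy Problem}
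\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip1.0cm
\begin{quote}
{\small
\textbf{Abstract.} \begin{footnotesize} In 1969 Parry defined an entropy for infinite measure preserving transformations and proved that it is at most the entropy of Krengel. We show that the two can be different. Over every ergodic probability preserving automorphism there is a tower with zero Parry entropy, and the Krengel entropy of the tower is the entropy of the base. We determine all possible values of the Parry entropies of a transformation and of its inverse together with its Krengel entropy; in particular, Parry's entropy is not invariant under time reversal. On the renewal shift the two entropies agree for measures of finite logarithmic volume, and this condition is sharp. We also prove that Krengel's entropy is subadditive on factors, which gives a Pinsker factor as soon as there is one factor of zero entropy.
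\end{footnotesize}}
\end{quote}

\section{Introduction}

The \textit{entropy} of a probability preserving automorphism $T$ has two classical descriptions. In the first one we count the names of finite partitions. In the second one, which is at the center of the theory of V. Rokhlin and Ya. Sinai \cite{RS}, we take a $\sigma$-algebra $\cC$ with $T^{-1}\cC\subseteq\cC$, we measure the uncertainty $H(\cC\,|\,T^{-1}\cC)$ of the present given the future, and we take the supremum over $\cC$. The second description is the one closer to statistical mechanics, since it expresses the entropy through the conditional probabilities at a single site.

For conservative transformations preserving an infinite measure, each description has its own extension. U. Krengel \cite{Kr} defined an entropy $\hK$ by inducing on a set of finite measure. W. Parry \cite{Pa} defined an entropy $\hP$ by restricting the supremum above to the $\sigma$-algebras on which the measure is $\sigma$-finite, and he proved that $\hP\le\hK$. The question of whether equality always holds goes back to his book; see \cite{JMRR} and the survey \cite{DS}. As far as we know, it has remained open since then.

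Equality is known for \textit{quasi-finite} transformations, those for which the return time to some set of finite measure has finite entropy. In this class both notions also agree with a third one, the entropy of the Poisson suspension, by the work of \'E. Janvresse, T. Meyerovitch, E. Roy and T. de la Rue \cite{JMRR}. Relative versions of the entropy were studied in \cite{DR,JMRR}. Transformations which are not quasi-finite were constructed by J. Aaronson and K. K. Park \cite{AP}. Later, Janvresse and de la Rue \cite{JR} separated the Poisson entropy from the other two, with an example where $\hP=\hK=0$.

A related setting appears in the paper of E. Beltr\'an, R. Bissacot and E. Endo \cite{BBE} on infinite DLR measures. They observed that the DLR equations on a countable Markov shift make sense for an infinite measure provided that the $\sigma$-algebras of the future are \textit{compatible} with it, that is, provided that the measure is $\sigma$-finite on them. They also showed that on the renewal shift the volume of a DLR measure can jump from finite to infinite while the pressure detects nothing. Compatibility is exactly the restriction in Parry's definition, and Parry's entropy is a supremum of integrals of DLR potentials (Proposition \ref{prop:dlr}). We will keep an induced map fixed, so that Krengel's entropy does not move, and change only the volume of the excursions.

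In this paper we solve Parry's problem in this way. Every ergodic automorphism $S$ of a non-atomic probability space is induced by an infinite measure preserving automorphism $T$ with
\[
\hP(T)=\hP(T^{-1})=0\qquad\text{and}\qquad \hK(T)=h(S),
\]
see Theorem \ref{teo:main}. More generally, the two inequalities of Parry, for $T$ and for $T^{-1}$, are the only relations among the three numbers $\hP(T)$, $\hP(T^{-1})$ and $\hK(T)$ (Theorem \ref{teo:range}). The transition between equality and strict inequality is governed by a weighted volume. For an invariant measure $m$ on the renewal shift the entropies agree if $\sum_i m([i])/i<\infty$, and the weights $1/i$ cannot be replaced by any weights that are $o(1/i)$ (Theorem \ref{teo:renewal}).

Our examples also show that completely positive Krengel entropy does not imply the $K$-property. Another part of the classical theory does survive. The existence of a largest factor of zero Krengel entropy was proved for a subclass of the quasi-finite transformations in \cite{AP}, and for all of them in \cite{JMRR}. We obtain it for every conservative ergodic automorphism that has a factor of zero entropy (Corollary \ref{coro:pinsker}).

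The examples store long pieces of the orbit in the lengths of rare excursions. The idea that a partition of infinite entropy can store the past comes from the theorems of Rokhlin and Parry on strong generators, see \cite{Pa1,Pa}, and a related coding appears in \cite{OW}. Towers with very long excursions are also the source of the examples in \cite{AP,JR}. A strong generator, however, takes care of a single $\sigma$-algebra, and Parry's entropy is a supremum over all of them. The new point is that one code can be read from the visits to \textit{any} set of finite positive measure, and compatibility forces each $\sigma$-algebra to contain such a set.

Section \ref{sec:prelim} fixes the notation and states the results that we quote. In Section \ref{sec:dlr} we write Parry's entropy in terms of DLR potentials. Section \ref{sec:different} contains the construction and the solution of the problem. We discuss the renewal shift in Section \ref{sec:renewal} and the Pinsker factor in Section \ref{sec:pinsker}.

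\section{Preliminaries and previous results}\label{sec:prelim}

By an \textit{automorphism} we mean an invertible, conservative and ergodic measure preserving transformation $T$ of a standard non-atomic $\sigma$-finite measure space $(X,\cB,\mu)$; see \cite{Aar} for the general theory. Sets and $\sigma$-algebras are considered modulo null sets.

Following \cite{BBE}, a sub-$\sigma$-algebra $\cC$ is \textit{compatible} if $\mu$ is $\sigma$-finite on $\cC$. We call $\cC$ \textit{subinvariant} if it is compatible and $T^{-1}\cC\subseteq\cC$, and a \textit{factor} if it is compatible and $T^{-1}\cC=\cC$.

Let $0<\mu(B)<\infty$. We write $\tau_B$ for the first return time to $B$, $T_B$ for the induced map, and $\mu_B$ for the normalized restriction of $\mu$ to $B$. If $B\in\cC$, we put $\cC_B:=\{C\in\cC: C\subseteq B\}$. When $\cC$ is subinvariant, $\tau_B$ is $\cC_B$-measurable and $T_B^{-1}\cC_B\subseteq\cC_B$. Kac's formula says that
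\begin{equation}\label{kac}
\int_X f\dd\mu=\int_B\sum_{j=0}^{\tau_B-1}f\circ T^j\dd\mu\qquad\text{for every measurable } f:X\to[0,\infty].
\end{equation}

\begin{teo}[\cite{Kr}]\label{teo:krengel}
The number $\hK(T):=\mu(B)\,h(T_B)$, where $h(T_B)$ is the Kolmogorov--Sinai entropy with respect to $\mu_B$, is the same for all $B$ with $0<\mu(B)<\infty$.
\end{teo}

This is the \textit{Krengel entropy}. Clearly $\hK(T^{-1})=\hK(T)$. The Krengel entropy of a factor $\cF$ is denoted by $\hK(T,\cF)$; it is computed with any $B\in\cF$ and the $\sigma$-algebra $\cF_B$.

For compatible $\sigma$-algebras $\cD\subseteq\cC$ the conditional expectation given $\cD$ is well defined, and we set
\[
H_\mu(\cC\,|\,\cD):=\sup_{\alpha}\int_X-\sum_{a\in\alpha}\one_a\log\mathbb{E}_\mu(\one_a\,|\,\cD)\dd\mu,
\]
where $\alpha$ runs over the finite $\cC$-measurable partitions of $X$.

\begin{defi}\label{def:parry}
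The \textit{Parry entropy} of $T$ is
\[
\hP(T):=\sup\left\{H_\mu(\cC\,|\,T^{-1}\cC):\ \cC\text{ is subinvariant}\right\}.
\]
\end{defi}

\begin{teo}[\cite{Pa}]\label{teo:parry}
Every automorphism satisfies $\hP(T)\le\hK(T)$.
\end{teo}

Now let $S$ be an ergodic automorphism of a probability space $(\Omega,\cA,P)$, and let $\cW$ be a countable partition of finite entropy. The \textit{$\cW$-name} of $\omega$ on an interval $I\subset\mathbb Z$ is the sequence of the atoms of $\cW$ that contain $S^j\omega$, $j\in I$. For an invariant $\sigma$-algebra $\cF$ we put
\[
h(S,\cW\,|\,\cF):=\lim_{L\to\infty}\frac1L H\Big(\bigvee_{j=1}^{L}S^j\cW\,\Big|\,\cF\Big).
\]
The relative entropy $h(S\,|\,\cF)$ is the supremum of these numbers over $\cW$; finite partitions give the same supremum. The entropy of the factor $\cF$ is denoted by $h(S,\cF)$. We will use the following standard facts, see \cite{Do,Gl}.

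\begin{itemize}
\item[(F1)] (Abramov--Rokhlin) $h(S)=h(S,\cF)+h(S\,|\,\cF)$.
\item[(F2)] (Pinsker's formula and martingale convergence) If $\cQ_1,\cQ_2,\ldots$ is a refining sequence of finite partitions and $\cF$ is the invariant $\sigma$-algebra that they generate, then $h(S,\cW\vee\cQ_n)-h(S,\cQ_n)$ converges to $h(S,\cW\,|\,\cF)$.
\item[(F3)] (Shannon--McMillan--Breiman) For almost every $\omega$, the $\cW$-name of $\omega$ on $[0,q)$ has probability $\exp(-q\,h(S,\cW)+o(q))$. The same is true for the name on $(-q,0]$.
\item[(F4)] A random variable $N$ with values in $\{0,1,2,\ldots\}$ and $\int\log(1+N)\dd P<\infty$ has finite entropy.
\end{itemize}

Our upper bounds for entropies come from the following form of Fano's inequality.

\begin{lema}\label{lema:list}
Let $Z$ be a random variable with at most $r$ values, $\cD$ a $\sigma$-algebra, and $\cK$ a $\cD$-measurable random set with at most $K$ elements, $K\ge1$. Then
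\[
H(Z\,|\,\cD)\le\log 2+\log K+P(Z\notin\cK)\log r .
\]
\end{lema}

\begin{proof}
The indicator of the event $\{Z\in\cK\}$ has entropy at most $\log2$. Given this indicator and $\cD$, the variable $Z$ has at most $K$ possible values on the event, and at most $r$ on its complement.
\end{proof}

Finally, for a measurable function $\rho:\Omega\to\{1,2,\ldots\}$, the \textit{tower} over $S$ with height $\rho$ is the space $X=\{(\omega,i):0\le i<\rho(\omega)\}$, with the product of $P$ and the counting measure, and with the map
\[
T(\omega,i)=\begin{cases}(\omega,i+1),&\text{if } i+1<\rho(\omega);\\ (S\omega,0),&\text{otherwise.}\end{cases}
\]
The set $\{\omega\}\times[0,\rho(\omega))$ is the \textit{column} of $\omega$, and we identify $\Omega$ with $\Omega\times\{0\}$. The map $T$ is an automorphism with $T_\Omega=S$ and $\tau_\Omega=\rho$. Thus $\hK(T)=h(S)$ for every choice of $\rho$. The inverse $T^{-1}$ is isomorphic to the tower over $S^{-1}$ with height $\rho\circ S^{-1}$.

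\section{Infinite DLR measures and Parry's entropy}\label{sec:dlr}

Let $\cC$ be subinvariant. There are a standard $\sigma$-finite space $(Y,\nu)$, a measure preserving map $\pi:X\to Y$ which generates $\cC$, and a measure preserving map $U:Y\to Y$, in general not invertible, with $\pi\circ T=U\circ\pi$. Since $\nu$ is $\sigma$-finite and invariant, for each $n\ge1$ it has a disintegration
\[
\nu=\int\nu^n_z\dd\nu(z),
\]
where $\nu_z^n$ is a probability measure carried by $U^{-n}\{z\}$. We define the \textit{potential} of $\cC$ by
\[
\phi(y):=\log\nu^1_{Uy}(\{y\})\in[-\infty,0],
\]
and we write $\phi_n:=\sum_{j=0}^{n-1}\phi\circ U^j$. Up to the sign, $\phi$ is Parry's information function. The next proposition is essentially known, see \cite{Pa,JMRR}; we prove it in the form that we need.

\begin{prop}\label{prop:dlr}
Let $\cC$ be subinvariant and let $\phi$ be its potential. Then:
\begin{itemize}
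\item[i)] $\nu^n_{U^ny}(\{y\})=e^{\phi_n(y)}$ for every $n\ge1$ and $\nu$-almost every $y$.
\item[ii)] $H_\mu(\cC\,|\,T^{-1}\cC)=-\int\phi\dd\nu$. This number is zero if, and only if, $\cC$ is a factor.
\item[iii)] For every $B\in\cC$ with $0<\mu(B)<\infty$,
\[
H_\mu(\cC\,|\,T^{-1}\cC)=\mu(B)\,H_{\mu_B}(\cC_B\,|\,T_B^{-1}\cC_B).
\]
\end{itemize}
\end{prop}

\begin{proof}
By the uniqueness of the disintegration, $\nu_z^{n+1}=\int\nu^n_{z'}\dd\nu^1_z(z')$ for almost every $z$. Take $z=U^{n+1}y$ and evaluate at $\{y\}$. Only $z'=U^ny$ contributes, so
\[
\nu^{n+1}_{U^{n+1}y}(\{y\})=e^{\phi(U^ny)}\,\nu^n_{U^ny}(\{y\}),
\]
and item i) follows by induction.

For a finite partition $\alpha$ of $Y$, the integrand in the definition of $H_\mu(\cC\,|\,T^{-1}\cC)$ is $-\log\nu^1_{Uy}(\alpha(y))$, where $\alpha(y)$ is the atom of $y$. It is at most $-\phi(y)$, and it increases to $-\phi(y)$ along a refining sequence of partitions that separates points. This proves the formula in item ii). The integral vanishes if, and only if, almost every $\nu^1_z$ is a Dirac mass, that is, if and only if $\cC=T^{-1}\cC$.

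For item iii), regard $B$ as a subset of $Y$, and let $U_B$ be the induced map, which preserves $\nu|_B$. For $z\in B$ define
\[
\lambda_z:=\sum_{n\ge1}\nu_z^n\big|_{B\cap\{\tau_B=n\}}.
\]
The measure $\lambda_z$ is carried by $U_B^{-1}\{z\}$. Since $U^n$ maps $B\cap\{\tau_B=n\}$ into $B$, we have $\int_B\lambda_z\dd\nu(z)=\nu|_B$. Hence $(\lambda_z)$ is the disintegration of $\nu|_B$ over $U_B$. By item i), the potential of $\cC_B$ for the map $T_B$ is $y\mapsto\phi_{\tau_B(y)}(y)$. Now apply item ii) to $T$ and to $T_B$, and use (\ref{kac}) with $f=-\phi\circ\pi$.
\end{proof}

\begin{note}\label{note:dlr}
Suppose that $\cC=\bigvee_{n\ge0}T^{-n}\alpha$, where $\alpha$ is a countable partition into sets of finite measure. Then $Y$ can be taken to be a countable Markov shift, and $U$ is the shift map $\sigma$. The fibers of $\sigma^n$ are countable, so item i) says that, for every word $\underline a$ of length $n$,
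\[
\mathbb{E}_\nu\big(\one_{[\underline a]}\,\big|\,\sigma^{-n}\cB_Y\big)(y)=\frac{e^{\phi_n(\underline a\,\sigma^ny)}\one_{\{\underline a\,\sigma^ny\in Y\}}}{\sum_{\sigma^ny'=\sigma^ny}e^{\phi_n(y')}}\qquad\nu\text{-a.e.},
\]
where $\cB_Y$ is the Borel $\sigma$-algebra and the denominator is equal to one. Thus $\nu$ is an invariant $\phi$-DLR measure in the sense of \cite{BBE}, with the value $-\infty$ allowed for the potential.
\end{note}

The next proposition goes in the opposite direction and provides lower bounds.

\begin{prop}\label{prop:lower}
Let $0<\mu(B)<\infty$, and let $\cD$ be a $\sigma$-algebra of measurable subsets of $B$ such that $T_B^{-1}\cD\subseteq\cD$ and $\tau_B$ is $\cD$-measurable. Then
\[
\hP(T)\ge\mu(B)\,H_{\mu_B}(\cD\,|\,T_B^{-1}\cD).
\]
\end{prop}

\begin{proof}
Put $s(x):=\min\{t\ge0:T^tx\in B\}$ and $p(x):=T^{s(x)}x$. Let $\cC$ be generated by $s$ and $p^{-1}\cD$. It is compatible, because $\mu(s=t)\le\mu(B)$ for every $t$. Outside $B$ we have $s\circ T=s-1$ and $p\circ T=p$. On $B$ we have $s\circ T=\tau_B-1$ and $p\circ T=T_B$. Therefore $T^{-1}\cC\subseteq\cC$. Since $B\in\cC$ and $\cC_B=\cD$, the result follows from item iii) of Proposition \ref{prop:dlr}.
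\end{proof}

We recover a known sufficient condition for equality, see \cite{AP,JMRR}.

\begin{coro}\label{coro:log}
If $\int_B\log\tau_B\dd\mu<\infty$ for some $B$ with $0<\mu(B)<\infty$, then $\hP(T)=\hP(T^{-1})=\hK(T)$.
\end{coro}

\begin{proof}
Let $\xi$ be a finite partition of $B$, and let $\eta$ be the partition generated by $\xi$ and $\tau_B$. It has finite entropy by (F4). For $\cD:=\bigvee_{j\ge0}T_B^{-j}\eta$ we get $H_{\mu_B}(\cD\,|\,T_B^{-1}\cD)=h(T_B,\eta)\ge h(T_B,\xi)$. Proposition \ref{prop:lower} gives $\hP(T)\ge\hK(T)$, and Theorem \ref{teo:parry} gives equality. The return time of $T^{-1}$ to $B$ has the same distribution, so the argument applies to $T^{-1}$.
\end{proof}

\section{When the two entropies are different}\label{sec:different}

In this section $S$ is an ergodic automorphism of a non-atomic probability space $(\Omega,\cA,P)$. We start by choosing the places where the long excursions will be inserted.

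\begin{lema}\label{lema:marker}
For every $q\ge1$ there is a set $E\in\cA$ of positive measure whose return time takes values in $[q,2q)$. It satisfies $1/(2q)\le P(E)\le1/q$, and it can be chosen in any given non-atomic invariant sub-$\sigma$-algebra.
\end{lema}

\begin{proof}
By Rokhlin's lemma, the given $\sigma$-algebra contains a set $E'$ of positive measure whose return time $r$ is at least $q$. Take $E:=\{S^{iq}\omega:\omega\in E',\ 0\le i<\lfloor r(\omega)/q\rfloor\}$. The bounds for $P(E)$ follow from Kac's formula.
\end{proof}

Fix two refining sequences $(\cQ_n^-)_{n\ge1}$ and $(\cQ_n^+)_{n\ge1}$ of finite partitions of $\Omega$, and let $\cF^-$ and $\cF^+$ be the invariant $\sigma$-algebras that they generate. Fix also a non-decreasing function $\psi:\{1,2,\ldots\}\to[0,\infty)$ with $\psi(t)=o(\log t)$.

We define integers $q_n$, $M_n$ and functions $\rho_n\le M_n$ by induction, starting from $q_0=M_0=1$ and $\rho_0\equiv1$. Given the data at step $n-1$ and an integer $q_n$, put
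\[
D_n:=3q_nM_{n-1},\qquad K_n:=\big(|\cQ_n^-|\,|\cQ_n^+|\big)^{3q_n},\qquad M_n:=M_{n-1}+D_nK_n .
\]
As a function of $q_n$, the number $M_n$ tends to infinity and $\log M_n=O(q_n)$. So we can choose $q_n$ such that
\begin{equation}\label{qn}
q_n\ge2^nq_{n-1}\qquad\text{and}\qquad\psi(M_n)\le2^{-n}q_n .
\end{equation}
Let $E_n$ be given by Lemma \ref{lema:marker} with $q=q_n$. Consider the pairs formed by a $\cQ_n^-$-name on $(-3q_n,0]$ and a $\cQ_n^+$-name on $[1,3q_n]$. We enumerate these pairs by $1,\ldots,K_n$, and we denote by $c_n(\omega)$ the number of the pair of names of $\omega$. Finally,
\begin{equation}\label{rho}
\rho_n:=\rho_{n-1}+D_n\,c_n\,\one_{E_n},\qquad\rho:=\lim_{n\to\infty}\rho_n .
\end{equation}
Since $\sum_nP(E_n)<\infty$, almost every point belongs to finitely many $E_n$, and $\rho$ is finite almost everywhere. From now until the end of the proof of Proposition \ref{prop:upper}, $T$ is the tower over $S$ with height $\rho$.

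\begin{lema}\label{lema:volume}
The tower has infinite measure, and $\int\psi(\rho)\dd P<\infty$.
\end{lema}

\begin{proof}
We have $\int\rho\dd P\ge\sum_nD_nP(E_n)=\infty$, because each term is at least $3/2$. If $n$ is the largest index with $\omega\in E_n$, then $\rho(\omega)\le M_n$; if there is no such index, then $\rho(\omega)=1$. By (\ref{qn}),
\[
\int\psi(\rho)\dd P\le\psi(1)+\sum_{n\ge1}P(E_n)\psi(M_n)\le\psi(1)+\sum_{n\ge1}2^{-n}.\qedhere
\]
\end{proof}

The following lemma is the main step. The set $B$ in its statement is arbitrary, and it may meet the long excursions in a complicated way. We therefore do not try to locate an excursion from the visits to $B$. We guess the \textit{index} of a visit that comes shortly after it. Although the excursion may be exponentially long in $q_n$, there are only $O(q_n)$ indices to try.

\begin{lema}\label{lema:main}
Let $\cC$ be subinvariant for $T$, let $B\in\cC$ with $0<\mu(B)<\infty$, and let $\xi$ be any finite measurable partition of $B$. Then
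\[
\liminf_{L\to\infty}\frac1L\,H_{\mu_B}\Big(\bigvee_{j=1}^{L}T_B^{\,j}\xi\,\Big|\,\cC_B\Big)\le\frac{h(S\,|\,\cF^-)}{\mu(B)} .
\]
\end{lema}

\begin{proof}
Write $b:=\mu(B)$ and $h:=h(S\,|\,\cF^-)$. We may assume $h<\infty$. Fix $\e\in(0,b)$.

\smallskip
\textit{Step 1: names in the base.} For $\omega\in\Omega$, let $w(\omega)$ be the finite word, possibly empty, which lists from bottom to top the atoms of $\xi$ containing the points of $B$ in the column of $\omega$. Its length satisfies $\int|w|\dd P=b$. By (F4), the partition $\cW$ of $\Omega$ according to the value of $w$ has entropy
\[
H(\cW)\le H(|w|)+b\log|\xi|<\infty .
\]
By (F2) there is $n_0$ such that $\cQ:=\cQ^-_{n_0}$ satisfies
\begin{equation}\label{relative}
h(S,\cW\vee\cQ)-h(S,\cQ)<h+\e .
\end{equation}
For a $\cQ$-name $u$ on $(-q,0]$ of positive probability, let $\cL_q(u)$ be the set of the $\cW$-names on $(-q,0]$ whose conditional probability given $u$ is at least $e^{-q(h+\e)}$. For the other names $u$ let $\cL_q(u)$ be empty. Then
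\begin{equation}\label{size}
|\cL_q(u)|\le e^{q(h+\e)}.
\end{equation}

Put $L_n:=\lfloor(b-\e)q_n\rfloor$ and $N(j):=\sum_{l=0}^{j-1}|w(S^l\omega)|$. We claim that, for almost every $\omega$ and all large $n$:
\begin{itemize}
\item[a)] $\omega\notin E_n$, and $S^j\omega\notin E_m$ whenever $0\le j\le3q_n$ and $m>n$;
\item[b)] $N(3q_n)\le4bq_n$, and $N(k+q_n)>N(k+1)$ for every $1\le k\le2q_n$;
\item[c)] $\sum_{j=1}^{q_n-1}|w(S^{-j}\omega)|\ge L_n$ and $\sum_{j=0}^{q_n-1}|w(S^{-j}\omega)|\le2bq_n$;
\item[d)] the $\cW$-name of $\omega$ on $(-q_n,0]$ belongs to $\cL_{q_n}(u)$, where $u$ is the $\cQ$-name of $\omega$ on the same interval.
\end{itemize}
By (\ref{qn}), item a) fails with probability at most $1/q_n+(3q_n+1)\sum_{m>n}1/q_m\le5\cdot2^{-n}$, so the Borel--Cantelli lemma applies. Birkhoff's theorem gives $N(j)/j\to b$, and hence $\max_{j\le3q_n}|N(j)-bj|=o(q_n)$; this proves item b). Item c) is Birkhoff's theorem for $S^{-1}$. Item d) follows from (\ref{relative}) and from (F3), applied to $\cW\vee\cQ$ and to $\cQ$.

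\smallskip
\textit{Step 2: reading the code.} For $x\in B$, let $t_1(x)<t_2(x)<\cdots$ be the times $t\ge1$ with $T^tx\in B$. These functions are $\cC_B$-measurable, because $T^{-t}B\in\cC$ for all $t\ge1$.

Let $x=(\omega,i)\in B$, and let $n\ge n_0$ be such that a)--d) hold for $\omega$. Let $k$ be the least positive integer with $S^k\omega\in E_n$; then $k\le2q_n$. By item b), there is $l$ with $k<l<k+q_n$ such that the column of $S^l\omega$ contains a point $(S^l\omega,i')$ of $B$. This point is $T^{t_J(x)}x$ for some index $J\le N(3q_n)\le4bq_n$, and
\[
t_J(x)=\sum_{j=0}^{l-1}\rho(S^j\omega)-i+i'.
\]
The return times to $E_n$ are at least $q_n$. Together with item a), this shows that $\rho(S^j\omega)=\rho_{n-1}(S^j\omega)$ for all $0\le j\le l$ with $j\ne k$, and that $\rho(S^k\omega)=\rho_{n-1}(S^k\omega)+D_nc_n(S^k\omega)$. Hence
\[
t_J(x)-D_nc_n(S^k\omega)=\sum_{j=0}^{l-1}\rho_{n-1}(S^j\omega)-i+i'.
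\]
Since $i<\rho_{n-1}(\omega)$ and $i'<\rho_{n-1}(S^l\omega)$, the right hand side is positive and smaller than $(l+1)M_{n-1}\le D_n$. We conclude that
\begin{equation}\label{decode}
c_n(S^k\omega)=\left\lfloor t_J(x)/D_n\right\rfloor .
\end{equation}
The number $c_n(S^k\omega)$ determines the $\cQ_n^-$-name of $\omega$ on $(k-3q_n,k]$. This interval contains $(-q_n,0]$, and $\cQ_n^-$ refines $\cQ$. Therefore $t_J(x)$ and $k$ determine the $\cQ$-name $u$ of $\omega$ on $(-q_n,0]$.

\smallskip
\textit{Step 3: a short list for the past.} Let $Z_n(x)$ be the word formed by the atoms of $\xi$ that contain $T_B^{-L_n}x,\ldots,T_B^{-1}x$. The concatenation
\[
w(S^{-q_n+1}\omega)\cdots w(S^{-1}\omega)\,w(\omega)
\]
lists the atoms of $\xi$ at consecutive visits to $B$, and the visit $x$ occupies some position $p$ in it. By item c), we have $L_n<p\le2bq_n$, and $Z_n(x)$ consists of the $L_n$ letters that precede the position $p$.

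Now define a set $\cK_n(x)$ of words of length $L_n$, for every $x\in B$, as follows. Choose positive integers $J\le4bq_n$, $k\le2q_n$ and $p\le2bq_n$. Compute a $\cQ$-name $u$ from $\lfloor t_J(x)/D_n\rfloor$ and $k$, as in Step 2. Choose an element of $\cL_{q_n}(u)$, concatenate its words, and keep the $L_n$ letters that precede the position $p$. The choices for which one of these operations is undefined are discarded.

The set $\cK_n(x)$ depends only on the times $t_J(x)$, so it is $\cC_B$-measurable. By (\ref{size}), it has at most $16b^2q_n^3\,e^{q_n(h+\e)}$ elements. By (\ref{decode}) and item d), for almost every $x\in B$ we have $Z_n(x)\in\cK_n(x)$ for all large $n$. In particular $\mu_B(Z_n\notin\cK_n)\to0$. Lemma \ref{lema:list}, with $r=|\xi|^{L_n}$, gives
\[
H_{\mu_B}(Z_n\,|\,\cC_B)\le q_n(h+\e)+o(q_n).
\]
The variable $Z_n$ generates the partition $\bigvee_{j=1}^{L_n}T_B^{\,j}\xi$. Dividing by $L_n$, we see that the lower limit in the statement is at most $(h+\e)/(b-\e)$. Since $\e$ is arbitrary, the proof is complete.
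\end{proof}

\begin{prop}\label{prop:upper}
The tower satisfies $\hP(T)\le h(S\,|\,\cF^-)$ and $\hP(T^{-1})\le h(S\,|\,\cF^+)$.
\end{prop}

\begin{proof}
Let $\cC$ be subinvariant. By compatibility, there is $B\in\cC$ with $0<\mu(B)<\infty$. Write $R:=T_B$ and $\cD:=\cC_B$, and let $\xi$ be a finite $\cD$-measurable partition of $B$. For $j\ge1$, the $\sigma$-algebra $R^{j-1}\cD$ contains $\cD$ and $R\xi,\ldots,R^{j-1}\xi$. By the chain rule,
\[
H_{\mu_B}\Big(\bigvee_{j=1}^{L}R^j\xi\,\Big|\,\cD\Big)\ge\sum_{j=1}^{L}H_{\mu_B}(R^j\xi\,|\,R^{j-1}\cD)=L\,H_{\mu_B}(\xi\,|\,R^{-1}\cD).
\]
Lemma \ref{lema:main} gives $\mu(B)H_{\mu_B}(\xi\,|\,R^{-1}\cD)\le h(S\,|\,\cF^-)$. Taking the supremum over $\xi$ and using item iii) of Proposition \ref{prop:dlr}, we obtain $H_\mu(\cC\,|\,T^{-1}\cC)\le h(S\,|\,\cF^-)$. This proves the first inequality.

The inverse $T^{-1}$ is the tower over $S^{-1}$ with height
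\[
\rho\circ S^{-1}=1+\sum_{n\ge1}D_n\,(c_n\circ S^{-1})\,\one_{SE_n}.
\]
With respect to $S^{-1}$, the set $SE_n$ has return times in $[q_n,2q_n)$, and $c_n\circ S^{-1}$ enumerates the $\cQ_n^+$-name on $(-3q_n,0]$ together with the $\cQ_n^-$-name on $[1,3q_n]$. So this height is of the form (\ref{rho}), with the two sequences of partitions interchanged, and the second inequality follows from the first.
\end{proof}

We can now answer Parry's question.

\begin{teo}\label{teo:main}
Let $S$ be an ergodic automorphism of a non-atomic probability space $(\Omega,\cA,P)$, and let $\psi\ge0$ be non-decreasing with $\psi(t)=o(\log t)$. There is a tower $T$ over $S$, of infinite measure, whose height satisfies $\int\psi(\rho)\dd P<\infty$ and such that:
\begin{itemize}
\item[i)] $\hK(T)=h(S)$ and $\hP(T)=\hP(T^{-1})=0$.
\item[ii)] Every compatible $\sigma$-algebra $\cC$ with $T^{-1}\cC\subseteq\cC$ or $T\cC\subseteq\cC$ is a factor.
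\item[iii)] Every factor of $T$ has Krengel entropy $h(S)$.
\end{itemize}
\end{teo}

\begin{proof}
Apply the construction with $\cQ_n^-=\cQ_n^+$ equal to a refining sequence that generates $\cA$. Lemma \ref{lema:volume} gives the statements about the volume. Since $h(S\,|\,\cA)=0$, item i) follows from Proposition \ref{prop:upper}. Item ii) is then a consequence of item ii) of Proposition \ref{prop:dlr}.

Let $\cC$ be a factor, and take $B\in\cC$ with $0<\mu(B)<\infty$. The $\sigma$-algebra $\cC_B$ is $T_B$-invariant. By Lemma \ref{lema:main}, $h(T_B,\xi\,|\,\cC_B)=0$ for every finite partition $\xi$ of $B$. Hence $h(T_B)=h(T_B,\cC_B)$ by (F1), which means that $\hK(T,\cC)=\hK(T)$.
\end{proof}

\begin{note}
Suppose that $h(S)>0$. By item iii), $T$ has completely positive Krengel entropy. By item ii), no subinvariant $\sigma$-algebra $\cC$ has a trivial tail $\bigcap_nT^{-n}\cC$, so $T$ is not a $K$-automorphism. Thus the theorem of Rokhlin and Sinai \cite{RS}, which identifies these two properties, fails in infinite measure. In the language of Remark \ref{note:dlr}, every coding of $T$ by a countable partition into sets of finite measure produces a DLR measure whose conditional probabilities are Dirac masses.
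\end{note}

By coding different parts of the base on the two sides of each excursion, we obtain all the values allowed by Theorem \ref{teo:parry}.

\begin{teo}\label{teo:range}
Let $a,a',c\in[0,\infty]$. There is an automorphism $T$ of an infinite measure space with
\[
\hP(T)=a,\qquad\hP(T^{-1})=a',\qquad\hK(T)=c
\]
if, and only if, $a\le c$ and $a'\le c$.
\end{teo}

\begin{proof}
The conditions are necessary by Theorem \ref{teo:parry}. For the converse, replacing $T$ by $T^{-1}$ if needed, we may assume $a'\le a$. Choose $h_1,h_2,h_3\in[0,\infty]$ with
\[
h_1=a',\qquad h_1+h_2=a,\qquad h_1+h_2+h_3=c .
\]
Let $S$ be the product of an irrational rotation and three two-sided Bernoulli shifts with entropies $h_1,h_2,h_3$. We use an alphabet with one letter for the entropy $0$, and the alphabet $[0,1]$ with Lebesgue measure for the entropy $\infty$. Then $S$ is ergodic and $h(S)=c$. Denote by $\cA_0$ the $\sigma$-algebra of the rotation. For $i=1,2,3$, denote by $\cA_i$ the $\sigma$-algebra of the $i$-th shift, and by $(\omega^i_j)_{j\in\mathbb Z}$ its coordinates.

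Apply the construction with the sets $E_n$ in $\cA_0$, with partitions $\cQ_n^-$ increasing to the $\sigma$-algebra of $\omega^3_0$, and with partitions $\cQ_n^+$ increasing to the $\sigma$-algebra of $(\omega^2_0,\omega^3_0)$. Then $\cF^-=\cA_3$ and $\cF^+=\cA_2\vee\cA_3$. We have $\hK(T)=c$, and Proposition \ref{prop:upper} gives
\[
\hP(T)\le h_1+h_2=a,\qquad\hP(T^{-1})\le h_1=a'.
\]

For the lower bounds, let $\cD$ be generated by $\cA_0$, $\cA_3$ and the coordinates $\omega^1_j,\omega^2_j$ with $j\ge0$. Then $S^{-1}\cD\subseteq\cD$. The height $\rho$ is $\cD$-measurable, because the codes $c_n$ involve the second shift only at positive times. By Proposition \ref{prop:lower},
\[
\hP(T)\ge H(\cD\,|\,S^{-1}\cD)=h_1+h_2 .
\]
Similarly, let $\cD'$ be generated by $\cA_0$, $\cA_2$, $\cA_3$ and the coordinates $\omega^1_j$ with $j\le0$. Then $S\cD'\subseteq\cD'$, and the return time $\rho\circ S^{-1}$ of $T^{-1}$ is $\cD'$-measurable. Hence $\hP(T^{-1})\ge H(\cD'\,|\,S\cD')=h_1$.
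\end{proof}

\begin{exem}
Take $a=c=\log2$ and $a'=0$. The automorphism $T$ has a subinvariant $\sigma$-algebra $\cC$ with $T^{-1}\cC\ne\cC$, whereas $T^{-1}$ has none. In finite measure this cannot happen, since the existence of such a $\sigma$-algebra is equivalent to positive entropy.
\end{exem}

\section{Logarithmic volume on the renewal shift}\label{sec:renewal}

The \textit{renewal shift} is the one-sided Markov shift on the states $1,2,\ldots$ in which the allowed transitions are $1\to i$ and $i+1\to i$, for $i\ge1$. Let $m$ be a non-atomic, conservative and ergodic invariant measure on it with $0<m([1])<\infty$. We write $\hK(m)$ and $\hP(m)$ for the entropies of its natural extension. An excursion from $[1]$ of length $\tau$ visits each of the states $1,\ldots,\tau$ once, so Kac's formula gives
\begin{equation}\label{cylinders}
m([i])=m\big([1]\cap\{\tau_{[1]}\ge i\}\big).
\end{equation}

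The volume-type phase transition of \cite{BBE} concerns the convergence of the series $\sum_im([i])$. For the comparison of the two entropies, the relevant series is the \textit{logarithmic volume} $\sum_im([i])/i$.

\begin{teo}\label{teo:renewal}
On the renewal shift the following statements hold.
\begin{itemize}
\item[i)] If $\sum_im([i])/i<\infty$, then $\hP(m)=\hK(m)$.
\item[ii)] Let $c\in(0,\infty]$, and let $v_1,v_2,\ldots\ge0$ satisfy $v_1+\cdots+v_t=o(\log t)$. There is an infinite, conservative and ergodic invariant measure $m$ with $m([1])=1$ such that
\[
\sum_{i\ge1}v_i\,m([i])<\infty,\qquad\hP(m)=0,\qquad\hK(m)=c .
\]
\end{itemize}
\end{teo}

\begin{proof}
By (\ref{cylinders}), the logarithmic volume is the integral over $[1]$ of $\sum_{i\le\tau_{[1]}}1/i$, which is at least $\log\tau_{[1]}$. So item i) follows from Corollary \ref{coro:log}.

For item ii), let $T$ be given by Theorem \ref{teo:main}, with $h(S)=c$ and $\psi(t):=v_1+\cdots+v_t$. Put $s(x):=\min\{t\ge0:T^tx\in\Omega\}$. The map $x\mapsto(1+s(T^nx))_{n\ge0}$ takes values in the renewal shift and intertwines $T$ with the shift map. Let $m$ be the image of $\mu$. It is infinite, and $m([i])=P(\rho\ge i)$. Hence $m([1])=1$ and $\sum_iv_i\,m([i])=\int\psi(\rho)\dd P<\infty$.

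The $\sigma$-algebra generated by this map is subinvariant, so it is a factor by item ii) of Theorem \ref{teo:main}. Thus the shift is invertible modulo $m$, and it is its own natural extension. Item iii) of the same theorem gives $\hK(m)=c$. A subinvariant $\sigma$-algebra of a factor is subinvariant for $T$, and therefore $\hP(m)=0$.
\end{proof}

\begin{exem}
For $\beta\ge0$, consider the condition
\[
\sum_{i\ge2}\frac{m([i])}{i\,(\log i)^{\beta}}<\infty .
\]
It implies $\hP(m)=\hK(m)$ when $\beta=0$. For every $\beta>0$ it is satisfied by a measure with $\hP(m)=0$ and $\hK(m)=\infty$.
\end{exem}

\section{The Pinsker factor}\label{sec:pinsker}

In this section $T$ is an arbitrary automorphism. In finite measure, the Pinsker factor exists because the entropy of the join of two factors is at most the sum of their entropies. In infinite measure the two factors are induced on different sets, and their names have to be synchronized. The cost of doing this through the return times may be infinite. As in Lemma \ref{lema:main}, we use indices of visits in place of times.

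\begin{teo}\label{teo:subadditive}
For any two factors $\cF_1$ and $\cF_2$ of $T$,
\[
\hK(T,\cF_1\vee\cF_2)\le\hK(T,\cF_1)+\hK(T,\cF_2).
\]
\end{teo}

\begin{proof}
Choose $B_i\in\cF_i$ with $0<\mu(B_i)<\infty$. By ergodicity, after replacing $B_2$ by one of its iterates, $B:=B_1\cap B_2$ has positive measure. Let $\xi_i$ be a finite $\cF_i$-measurable partition of $B_i$, and let $\xi$ be the join of the restrictions of $\xi_1$ and $\xi_2$ to $B$. The partitions $\xi$ of this form are a directed family which generates $(\cF_1\vee\cF_2)_B$. So it is enough to bound $\mu(B)h(T_B,\xi)$.

For $x\in B$, let $N_i(x)$ be the first return time of $x$ to $B$ under $T_{B_i}$. By Kac's formula, its $\mu_B$-integral is $\kappa_i:=\mu(B_i)/\mu(B)$, so the pair $(N_1,N_2)$ has finite entropy by (F4). For $M\ge1$ define a random variable on $B$ by
\[
V_M:=\begin{cases}(N_1,N_2),&\text{if }\tau_B\ge M;\\ (0,0),&\text{if }\tau_B<M.\end{cases}
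\]
As $M\to\infty$, the probability of each value other than $(0,0)$ decreases to zero, and it is bounded by the corresponding probability for $(N_1,N_2)$. By dominated convergence, $H(V_M)\to0$.

Let $\eta_i$ be the finite partition of $B_i$ generated by $\xi_i$ and $\min\{\tau_{B_i},M\}$. It is $\cF_i$-measurable, so $g_i:=h(T_{B_i},\eta_i)$ satisfies $\mu(B_i)g_i\le\hK(T,\cF_i)$.

We claim that, for $x\in B$, the pair $(N_1(x),N_2(x))$ is determined by $V_M(x)$ and the two $\eta_i$-names of $x$ under the maps $T_{B_i}$. This is clear if $V_M(x)\ne(0,0)$. Otherwise $\tau_B(x)<M$, and all the return times to $B_1$ and to $B_2$ up to the next visit to $B$ are smaller than $M$. They can be read exactly from the names. The next visit to $B$ is the first common value of the two increasing sequences of their partial sums, and the corresponding indices are $N_1(x)$ and $N_2(x)$. This proves the claim.

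By induction, the $\xi$-name of $x$ on $[0,k)$ under $T_B$ is determined by the $V_M$-name on $[0,k)$ and by the two $\eta_i$-names, of any lengths not smaller than $\sum_{j<k}N_i(T_B^jx)$. Fix $\e>0$. By Birkhoff's theorem, for almost every $x\in B$ and all large $k$, the lengths $k_i:=\lceil(\kappa_i+\e)k\rceil$ are sufficient. By (F3), for almost every $x\in B$ and all large $k$, these three names belong to sets which do not depend on $x$ and have at most
\[
e^{k(H(V_M)+\e)},\qquad e^{k_1(g_1+\e)},\qquad e^{k_2(g_2+\e)}
\]
elements, respectively. Lemma \ref{lema:list}, with the trivial $\sigma$-algebra, gives
\[
h(T_B,\xi)\le H(V_M)+\e+\sum_{i=1}^2(\kappa_i+\e)(g_i+\e).
\]
Letting $\e\to0$ and multiplying by $\mu(B)$, we get
\[
\mu(B)h(T_B,\xi)\le\mu(B)H(V_M)+\hK(T,\cF_1)+\hK(T,\cF_2).
\]
It remains to let $M\to\infty$.
\end{proof}

\begin{coro}\label{coro:pinsker}
If an automorphism has a factor of zero Krengel entropy, then it has a factor of zero Krengel entropy which contains all the others.
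\end{coro}

\begin{proof}
By Theorem \ref{teo:subadditive}, the factors of zero entropy are closed under finite joins. Since the measure space is separable, there is an increasing sequence $\cF_1\subseteq\cF_2\subseteq\cdots$ of them whose join $\cF$ contains every one of them. For $B\in\cF_1$ with $0<\mu(B)<\infty$ we have $h(T_B,\cF_B)=\lim_nh(T_B,(\cF_n)_B)=0$.
\end{proof}

The hypothesis cannot be removed, by item iii) of Theorem \ref{teo:main}.

\section{Concluding remarks}

The two descriptions of entropy that agree in finite measure are different in infinite measure, and the reason is the compatibility condition. A $\sigma$-algebra on which the DLR equations make sense must contain the future visit times to some set of finite measure, and these times can carry all the information of the past. Theorem \ref{teo:renewal} shows that this can happen at any prescribed distance beyond finite logarithmic volume.

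We have not determined the position of the Poisson entropy. It dominates $\hP(T)$ by \cite{JMRR}, and it is invariant under inversion, so it also dominates $\hP(T^{-1})$. By \cite{JR}, it can be larger than $\hK(T)$. We do not know whether it can be smaller. An example would need both Parry entropies to be smaller than the Krengel entropy, a situation which is now known to occur.

It would also be interesting to find the regularity of a potential which guarantees that its invariant DLR measures have equal entropies. For the measures associated with recurrent weakly H\"older potentials, formulas for the Krengel entropy were studied by O. Sarig \cite{Sa}. The potentials in Theorem \ref{teo:main} are degenerate, and those in Theorem \ref{teo:range} are only known to be measurable.

\end{document}
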